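\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right)}

\begin{document}
\title[Pythagorean mates in the DA space]{Pythagorean mates for non-extreme multipliers of the Drury-Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-extreme contractive multiplier $b$ of the Drury-Arveson space, or of any separable normalized complete Pick space, has a free lifting $B$ satisfying $A^*A+B^*B=I$ with $A$ outer. We deduce that the polynomials are dense in the de Branges-Rovnyak space $\cH(b)$, which answers a question of Jury. Two examples show that the corresponding characterizations fail for general multipliers of the Fock space; they answer questions of Popescu and of Jury and Martin.
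\end{abstract}

\maketitle

\section{Introduction}

In \cite{JM} Jury and Martin proved that a contractive multiplier $b$ of the Drury-Arveson space $H^2_d$ fails to be \emph{quasi-extreme} exactly when
\begin{equation}\label{eq:ineq}
M_a^*M_a+M_b^*M_b\leq I
\end{equation}
for some nonzero multiplier $a$. (See Section~\ref{sec:review} for terminology.) Hartz \cite[Theorem 1.6]{Har} later showed that, in every normalized complete Pick space, such an $a$ exists if and only if $b$ is not an extreme point of the unit ball of the multiplier algebra. In the disk, two much stronger statements are true of a non-extreme $b$: there is an outer $a$ for which (\ref{eq:ineq}) is an \emph{equality}, and the polynomials are \emph{dense} in the de Branges-Rovnyak space $\cH(b)$ \cite{Sar}. For $d>1$, equality in (\ref{eq:ineq}) is impossible unless the functions are constant \cite{GHX}. Jury \cite{Jur} proved that $\cH(b)$ contains the polynomials and asked whether they are dense, a question recorded as open in \cite{JM-unb} and \cite{AD}.

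Our aim is to prove both statements in several variables, the first after lifting $b$ to the free Toeplitz algebra $\cL_d$. Throughout, $\cH$ is a Hilbert space of functions on a set $X$ with reproducing kernel
\begin{equation}\label{eq:kernel}
k(x,y)=\frac{1}{1-u(x)u(y)^*},\qquad u=(u_j):X\to\mathbb B^d,\quad 1\leq d\leq\infty,
\end{equation}
where $u$ vanishes at a base point $0\in X$. Every separable normalized complete Pick space has this form \cite{AM}. A \emph{polynomial} in $\cH$ is a polynomial in the functions $u_j$. For $H^2_d$, where $u(x)=x$, and for the Dirichlet space, where $u_j(x)=c_jx^j$, these are the ordinary polynomials.

\begin{thm}\label{thm:main}
For a contractive multiplier $b$ of $\cH$, the following are equivalent:
\begin{itemize}
\item[(i)] $b$ is not quasi-extreme.
\item[(ii)] Some nonzero multiplier $a$ satisfies $M_a^*M_a+M_b^*M_b\leq I$.
\item[(iii)] There are a free lifting $B$ of $b$ and an outer $A\in\cL_d$ with
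\[
A^*A+B^*B=I.
\]
\item[(iv)] The polynomials belong to $\cH(b)$ and are dense in it.
\end{itemize}
When these conditions hold, exactly one pair $(B,A)$ as in \textup{(iii)} has $A(0)=(1+\|b\|_b^2)^{-1/2}$, and no such pair has a larger value of $|A(0)|$.
\end{thm}

For $H^2_d$ with $d<\infty$, the equivalence of (i) and (ii) is the main theorem of \cite{JM}. What is new is that these conditions imply (iii) and (iv). One consequence is Sarason's dichotomy for all of the spaces (\ref{eq:kernel}):

\begin{cor}
A contractive multiplier $b$ is a non-extreme point of the unit ball of the multiplier algebra of $\cH$ if and only if the polynomials form a dense subspace of $\cH(b)$.
\end{cor}
\begin{proof}
By the theorem of Hartz quoted above, $b$ is non-extreme if and only if (ii) holds. By Theorem~\ref{thm:main}, (ii) is equivalent to (iv).
\end{proof}

The closest earlier work on (iii) is \cite{JM-sub}, which deals with a given contraction $B\in\cL_d$. If $B$ is not \emph{column-extreme}, meaning that $A^*A+B^*B\leq I$ for some nonzero $A\in\cL_d$, Jury and Martin construct a maximal outer $A$ with this property. They show that equality holds for rational $B$, and that in general it is equivalent to the density of the free polynomials in the free de Branges-Rovnyak space $\cH(B)$. Whether it always holds is left open there, as a form of a question of Popescu \cite{Pop-ent}, \cite[Question 1]{JM-sub}: must a positive Toeplitz operator on the Fock space be factorable if it has a nonzero factorable minorant? It is also asked in \cite{JM-free,JM-sub} whether every extreme point of the unit ball of $\cL_d$ is column-extreme. We answer both questions in the negative, so Theorem~\ref{thm:main} and its corollary do depend on commutativity.

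\begin{thm}\label{thm:free}
Let $d\geq 2$.
\begin{itemize}
\item[(a)] There is a contraction $B\in\cL_d$ which is not column-extreme, but for which no $A\in\cL_d$ satisfies $A^*A+B^*B=I$. The free polynomials are not dense in $\cH(B)$.
\item[(b)] There is an extreme point of the unit ball of $\cL_d$ which is not column-extreme.
\end{itemize}
\end{thm}

Section~\ref{sec:review} collects the background on the Fock space, free liftings and $\cH(b)$. In Section~\ref{sec:extremal} we solve an extremal problem by commutant lifting; this singles out the pair $(B,A)$ and shows that $A$ is unchanged when all words are reversed. That symmetry drives the two main steps, Propositions~\ref{prop:pyth} and \ref{prop:dense}, which occupy Sections~\ref{sec:A} and \ref{sec:dense}. Theorem~\ref{thm:free} is proved in Section~\ref{sec:free}. Only scalar-valued $b$ are considered.

\section{Complete Pick spaces, free liftings, and quasi-extremity}\label{sec:review}

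We work with formal series $f=\sum_w f_wz^w$ in noncommuting variables $z_j$, indexed by the words $w$ in $d$ letters, and write $f(0)$ for the constant term. Each coefficient $(fg)_w=\sum_{vv'=w}f_vg_{v'}$ of a product is a finite sum, so multiplication is continuous for coefficientwise convergence. A series with $f(0)\neq0$ has a formal inverse $f^{-1}$. Reversing every word gives a series $f^t$, and $(fg)^t=g^tf^t$. We call $f$ \emph{symmetric} if $f_w$ is unchanged when the letters of $w$ are permuted. This property passes to coefficientwise limits. It need not pass to inverses, but it implies $f^t=f$, and therefore
\begin{equation}\label{eq:palin}
(f^{-1})^t=f^{-1}\quad\text{if $f$ is symmetric and } f(0)\neq0.
\end{equation}

The \emph{Fock space} $F^2_d$ consists of the series with $\|f\|^2=\sum|f_w|^2<\infty$. The operators $L_jf=z_jf$ are isometries with orthogonal ranges, and so are the operators $R_jf=fz_j$. We let $R_j$ act coordinatewise on $F^2_d\oplus F^2_d$. The algebra $\cL_d$ consists of the series $F$ for which $g\mapsto Fg$ is a bounded operator on $F^2_d$. We use the same letter for the series and the operator, and write $\|F\|_\infty$ for the operator norm. It is known that $\cL_d$ is the commutant of the $R_j$ \cite{DP}. Each $F\in\cL_d$ is a coefficientwise limit of free polynomials $p_n$ with $\|p_n\|_\infty\leq\|F\|_\infty$: set the variables $z_j$, $j>n$, equal to zero and take a Ces\`aro mean. We call $F$ \emph{outer} if it has dense range, which forces $F(0)\neq0$. A bounded operator $T$ on $F^2_d$ is \emph{Toeplitz} if $R_i^*TR_j=\delta_{ij}T$ for all $i,j$. For example, $F^*F$ is Toeplitz for every $F\in\cL_d$.

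The map sending $k(\cdot,x)$ to $\sum_w\overline{u(x)^w}z^w$ preserves inner products. We use it to regard $\cH$ as a closed subspace of $F^2_d$, and let $P$ be the orthogonal projection onto $\cH$. Thus $\cH$ consists of symmetric series, it contains $1$, and the two meanings of $g(0)$ agree for $g\in\cH$. For $f\in F^2_d$, the vector $Pf$ is the function $x\mapsto\sum f_wu(x)^w$; in particular $Pz^w=u^w$. To avoid ambiguity, \emph{juxtaposition of series always denotes the noncommutative product}, and pointwise multiplication by $b$ is written $M_b$.

Testing on kernel functions shows that $\cH$ is invariant under $R_j^*$, with $R_j^*|_{\cH}=M_{u_j}^*$. In the same way, if $B\in\cL_d$, then $\lambda(B):=PB1$ is a multiplier of $\cH$ and
\begin{equation}\label{eq:lift}
B^*|_{\cH}=M_{\lambda(B)}^*,\qquad PB=M_{\lambda(B)}P.
\end{equation}
A contraction $B\in\cL_d$ with $\lambda(B)=b$ is a \emph{free lifting} of $b$. We will use the following case of Popescu's commutant lifting theorem \cite{Pop-dil}.

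\begin{prop}\label{prop:CLT}
Let $\mathcal K\subset F^2_d$ and $\mathcal K'\subset F^2_d\oplus F^2_d$ be closed subspaces invariant under every $R_j^*$, and let $Y:\mathcal K'\to\mathcal K$ be a contraction with $YR_j^*|_{\mathcal K'}=R_j^*Y$ for all $j$. Then there are $A,B\in\cL_d$ such that the column $C=\col{B}{A}$ is a contraction and $C^*|_{\mathcal K'}=Y$.
\end{prop}

Let us call a contractive column $\col BA$ over $\cL_d$ a \emph{completion} of $b$ if $\lambda(B)=b$. By (\ref{eq:lift}) and Proposition~\ref{prop:CLT} (with $\mathcal K=\cH$ and $\mathcal K'=\cH\oplus\cH$), we have the familiar fact that
\begin{equation}\label{eq:completion}
a \text{ satisfies (\ref{eq:ineq})}\iff a=\lambda(A)\text{ for some completion }\col BA\text{ of }b.
\end{equation}

The \emph{de Branges-Rovnyak space} $\cH(b)$ has kernel $(1-b(x)\overline{b(y)})k(x,y)$; equivalently, it is the range of $(I-M_bM_b^*)^{1/2}$ with the range norm $\|\cdot\|_b$. For a contraction $B\in\cL_d$, the space $\cH(B)$ is defined in the same way from $(I-BB^*)^{1/2}$. We need two standard properties of such spaces; see \cite[Chapter I]{Sar} and \cite[Chapter 16]{FM}.

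\begin{prop}\label{prop:dBR}
Let $b$ be a contractive multiplier of $\cH$.
\begin{itemize}
\item[(i)] If $K$ is a bounded operator from a Hilbert space into $\cH$ with $KK^*=I-M_bM_b^*$, then $K$ has range $\cH(b)$ and is a coisometry onto $\cH(b)$.
\item[(ii)] A function $f\in\cH$ lies in $\cH(b)$ if and only if $\sup_{g\in\cH}(\|f+M_bg\|^2-\|g\|^2)$ is finite, and then the supremum equals $\|f\|_b^2$.
\end{itemize}
\end{prop}

Finally, $b$ is \emph{quasi-extreme} if $b\notin\cH(b)$. For $H^2_d$ this is one of the equivalent conditions in \cite[Proposition 2.2]{JM}, and we adopt it as the definition in general.

\section{The extremal completion}\label{sec:extremal}

Fix a contractive multiplier $b$ of $\cH$, and define $a_0\geq0$ by
\begin{equation}\label{eq:a0}
a_0^2=\inf\{\|g\|^2-\|M_bg\|^2: g\in\cH,\ g(0)=1\}.
\end{equation}
This is a commutative version of the Szeg\H{o}-type infimum studied in \cite{Pop-ent,JM-sub}. The next lemma identifies it with the constant of the same name in \cite[Lemma 3.4]{JM}.

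\begin{lem}\label{lem:a0}
The multiplier $b$ is not quasi-extreme if and only if $a_0>0$, and in that case $a_0^2=(1+\|b\|_b^2)^{-1}$.
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:dBR}(ii) to $f=b$ and write $g=h-1$. Then
\[
\|b+M_bg\|^2-\|g\|^2=2\operatorname{Re}h(0)-1-(\|h\|^2-\|M_bh\|^2).
\]
The supremum over those $h$ with $h(0)=c$ is $2\operatorname{Re}c-1-a_0^2|c|^2$. The supremum of this over $c\in\C$ is $a_0^{-2}-1$ if $a_0>0$, and is infinite if $a_0=0$.
\end{proof}

\begin{prop}\label{prop:extremal}
Every completion $\col BA$ of $b$ satisfies $|A(0)|\leq a_0$, and there is one with $A(0)=a_0$. Moreover:
\begin{itemize}
\item[(i)] If $a_0=0$, then $A=0$ in every completion.
\item[(ii)] If $a_0>0$, then the completion with $A(0)=a_0$ is unique. For this completion $A$ is outer, $A^{-1}$ is symmetric, and $A^t=A$.
\end{itemize}
\end{prop}
\begin{proof}
Given a completion, put $T=I-B^*B-A^*A\geq0$. For $g\in\cH$ we have $PBg=M_bg$, and hence
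\begin{equation}\label{eq:split}
\|g\|^2-\|M_bg\|^2=\|Ag\|^2+\|Bg-M_bg\|^2+\|T^{1/2}g\|^2.
\end{equation}
Suppose $A\neq0$ and, as in \cite[Section 5]{JM}, choose a word $v$ of minimal length with $A_v\neq0$. Then $(Ag)_v=A_vg(0)$, so (\ref{eq:split}) gives $|A_v|\leq a_0$. This proves both (i) and the bound $|A(0)|\leq a_0$.

For existence, note that by (\ref{eq:a0}) the map $g\mapsto(M_bg,\,a_0g(0)1)$ is a contraction from $\cH$ into $\mathcal K'=\cH\oplus\C1$. Its adjoint is $Y(f,c1)=M_b^*f+a_0c1$. Since $R_j^*1=0$ and $M_b^*$ commutes with $M_{u_j}^*$, the space $\mathcal K'$ and the operator $Y$ satisfy the hypotheses of Proposition~\ref{prop:CLT}. We obtain a contractive column with $B^*|_{\cH}=M_b^*$ and $A^*1=a_01$. This is a completion with $A(0)=a_0$.

Now let $a_0>0$. Fix a minimizing sequence $(g_n)$ for (\ref{eq:a0}), and consider any completion with $A(0)=a_0$. The series $Ag_n$ has constant term $a_0$, so $\|Ag_n\|^2=a_0^2+\|Ag_n-a_0\|^2$. It follows from (\ref{eq:split}) that
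\begin{equation}\label{eq:limits}
\|Ag_n-a_0\|\to0,\qquad \|Bg_n-M_bg_n\|\to0,\qquad \|T^{1/2}g_n\|\to0.
\end{equation}
By the first limit, the closure of the range of $A$ contains $1$. As it is invariant under the $R_j$, it is all of $F^2_d$, and $A$ is outer. The first two limits also give
\[
g_n\to a_0A^{-1},\qquad M_bg_n\to a_0BA^{-1}\qquad\text{coefficientwise}.
\]
The left-hand sides do not depend on the completion, so $A$ and $B$ are unique. Each $g_n$ is symmetric, hence so is $A^{-1}$, and $A^t=A$ by (\ref{eq:palin}).
\end{proof}

When $a_0>0$, we refer to the column in (ii) as the \emph{extremal completion} of $b$.

\section{The $A$-function}\label{sec:A}

Here we establish the implication from (i) to (iii) in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:pyth}
If $b$ is not quasi-extreme, then its extremal completion satisfies
\[
A^*A+B^*B=I.
\]
\end{prop}

According to (\ref{eq:limits}), the defect $T$ almost annihilates $g_n$, and $g_n$ is carried almost to a constant by multiplication on the left. A Toeplitz operator is compatible only with multiplication on the right, but since $g_n$ is symmetric we can change sides by reversing words. (The interplay between symmetric series and left and right multipliers has been used before, in the factorization theorems of \cite{JM-weak,AHMR}.) The compatibility we need is the following.

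\begin{lem}\label{lem:vN}
If $T$ is a positive Toeplitz operator, $F\in\cL_d$ and $g\in F^2_d$, then $gF^t\in F^2_d$ and
\[
\|T^{1/2}(gF^t)\|\leq\|F\|_\infty\|T^{1/2}g\|.
\]
\end{lem}
\begin{proof}
We have $gF^t=(Fg^t)^t\in F^2_d$. Since $T$ is Toeplitz, the formulas $W_jT^{1/2}f=T^{1/2}R_jf$ define isometries $W_j$ with orthogonal ranges on the closure of the range of $T^{1/2}$. For a free polynomial $p$ we have $p(R)g=gp^t$, and so $T^{1/2}(gp^t)=p(W)T^{1/2}g$. Popescu's von Neumann inequality \cite{Pop-vN} states that $\|p(W)\|\leq\|p\|_\infty$ for every row contraction $W$, which proves the lemma for polynomials.

In general, choose free polynomials $p_n\to F$ coefficientwise with $\|p_n\|_\infty\leq\|F\|_\infty$. The vectors $gp_n^t$ are bounded in $F^2_d$ and converge coefficientwise, hence weakly, to $gF^t$. The inequality follows by weak lower semicontinuity of the norm.
\end{proof}

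\begin{proof}[Proof of Proposition~\ref{prop:pyth}]
The operator $T=I-B^*B-A^*A$ is positive and Toeplitz. Let $g_n$ be as in (\ref{eq:limits}). Because $g_n^t=g_n$ and reversal is isometric,
\[
g_nA^t=(Ag_n)^t\to a_0\quad\text{in }F^2_d.
\]
By Lemma~\ref{lem:vN} and (\ref{eq:limits}),
\[
a_0\|T^{1/2}1\|=\lim_n\|T^{1/2}(g_nA^t)\|\leq\lim_n\|T^{1/2}g_n\|=0.
\]
Thus $T^{1/2}1=0$. The Toeplitz relations give $\|T^{1/2}z^w\|=\|T^{1/2}1\|$ for every word $w$, so $T=0$.
\end{proof}

\subsection{The commutative image of $A$}

When $\cH=H^2(\mathbb D)$ and $d=1$, we have $F^2_1=\cH$ and $B=b$, and $A$ is the outer function with $A(0)>0$ and $|A|^2+|b|^2=1$ a.e.\ on the circle. In general, $\lambda(A)$ retains the cyclicity and the extremal property of this function.

\begin{cor}\label{cor:a}
Suppose $b$ is not quasi-extreme. Every multiplier $a$ satisfying \textup{(\ref{eq:ineq})} has $|a(0)|\leq a_0$. Exactly one has $a(0)=a_0$, and for this one $M_a$ has dense range.
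\end{cor}
\begin{proof}
Since $\lambda(A)(0)=A(0)$, the bound, the existence and the uniqueness follow from (\ref{eq:completion}) and Proposition~\ref{prop:extremal}. The range of $M_a$ is $PAF^2_d$ by (\ref{eq:lift}), and this is dense because $A$ is outer.
\end{proof}

The multiplier of $H^2_d$ built from a transfer function realization in \cite[Section 4]{JM} satisfies (\ref{eq:ineq}) and has $a(0)=a_0$. It is therefore equal to $\lambda(A)$, and in particular it is cyclic.

\section{Density of polynomials and the proof of Theorem~\ref{thm:main}}\label{sec:dense}

The main task of this section is the implication from (i) to (iv).

\begin{prop}\label{prop:dense}
If $b$ is not quasi-extreme, then the polynomials form a dense subspace of $\cH(b)$.
\end{prop}

One could pass from Proposition~\ref{prop:pyth} to this statement by way of the equivalence from \cite{JM-sub} described in the introduction. We give a direct proof, which follows Sarason in representing the elements of $\cH(b)$ by pairs \cite[Chapter IV]{Sar}. Let $C=\col BA$ be the extremal completion, now known to be an isometry, and set
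\[
\cN=\ker C^*\subset F^2_d\oplus F^2_d.
\]
We write $Cg=(Bg,Ag)$ for an arbitrary formal series $g$. The next lemma takes the place of Smirnov's maximum principle.

\begin{lem}\label{lem:smirnov}
If $g$ is a symmetric formal series and $Cg\in\cN$, then $g=0$.
\end{lem}
\begin{proof}
Let $\cZ$ be the space of all such $g$. On $\cG=F^2_d+\cZ$ define $\|g\|_{\cG}=\|Cg\|$. The identity $g=A^{-1}(Ag)$ shows that this is a norm for which every coefficient is a continuous functional. If $y_n\in\cZ$ and $Cy_n\to(F,G)$ in $\cN$, then $y_n\to y:=A^{-1}G$ coefficientwise, so $y$ is symmetric and $Cy=(F,G)$. Hence $\cZ$ is complete. Since $C$ is isometric on $F^2_d$ and $CF^2_d\perp\cN$, the space $\cG$ is the orthogonal direct sum of $F^2_d$, with its usual norm, and $\cZ$.

For a formal series $g$ define $\partial_jg$ by $(\partial_jg)_w=g_{wj}$. The maps $\partial_j$ preserve symmetry, agree with $R_j^*$ on $F^2_d$, and satisfy
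\begin{equation}\label{eq:leibniz}
g=g(0)+\sum_j(\partial_jg)z_j,\qquad \partial_j(Cg)=C\partial_jg+g(0)R_j^*C1.
\end{equation}
As $C^*R_j^*=R_j^*C^*$, the space $\cN$ is invariant under $R_j^*$, and it contains $R_j^*C1$ because $C^*R_j^*C1=R_j^*1=0$. By (\ref{eq:leibniz}), then, $\cZ$ and $\cG$ are invariant under each $\partial_j$, and
\begin{equation}\label{eq:isom}
\|g\|_{\cG}^2=\sum_j\|\partial_jg\|_{\cG}^2\qquad\text{if }g\in\cG,\ g(0)=0.
\end{equation}

Let $e\in\cZ$ represent the functional $g\mapsto g(0)$ on $\cZ$. It suffices to prove $e=0$: all elements of $\cZ$ then have zero constant term, and invariance under the $\partial_j$ gives $\cZ=\{0\}$. On $\cG$ the same functional is represented by $1+e$. Put
\[
\rho=(1+\|e\|_{\cG}^2)^{1/2},\qquad q=\frac{1+e}{\rho}.
\]
Then $q$ is a symmetric unit vector of $\cG$ with $q(0)=\rho$. Let $\Theta=q^{-1}$.

We first show, by an iteration like the one used by Hitt \cite{Hitt} for nearly invariant subspaces, that for every $N\geq0$
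\begin{equation}\label{eq:hitt}
\sum_{|w|<N}|(\Theta g)_w|^2\leq\|g\|_{\cG}^2\qquad\text{for all }g\in\cG.
\end{equation}
This is trivial for $N=0$; assume it for some $N$. Given $g\in\cG$, write $g=cq+g'$ with $g'\perp q$, so that $g'(0)=0$. Then $\Theta g=c+\sum_j(\Theta\,\partial_jg')z_j$. The inductive hypothesis and (\ref{eq:isom}) give
\[
\sum_{|w|<N+1}|(\Theta g)_w|^2\leq|c|^2+\sum_j\|\partial_jg'\|_{\cG}^2=|c|^2+\|g'\|_{\cG}^2=\|g\|_{\cG}^2,
\]
which proves (\ref{eq:hitt}). Taking $g\in F^2_d$, we see that $\Theta\in\cL_d$ and $\|\Theta\|_\infty\leq1$. By (\ref{eq:palin}) we have $\Theta^t=\Theta$, and hence also $\|f\Theta\|=\|\Theta f^t\|\leq\|f\|$ for all $f\in F^2_d$.

Next let $\alpha=Aq$ and $\beta=Bq$. These lie in $F^2_d$, and $A=\alpha\Theta$, $B=\beta\Theta$. Therefore
\[
1=\|C1\|^2=\|\alpha\Theta\|^2+\|\beta\Theta\|^2\leq\|\alpha\|^2+\|\beta\|^2=\|q\|_{\cG}^2=1,
\]
which forces $\|\alpha\Theta\|=\|\alpha\|$. Reversing words and using $A^t=A$, we get
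\[
\Theta\alpha^t=A,\qquad\|\Theta\alpha^t\|=\|\alpha^t\|.
\]
Consider $\cS=\ker(I-\Theta^*\Theta)=\{f\in F^2_d:\|\Theta f\|=\|f\|\}$. This is a closed subspace which is invariant under the $R_j$ and contains $\alpha^t$. Since $\Theta$ is isometric on $\cS$, the subspace $\Theta\cS$ is closed. It is invariant under the $R_j$ and contains $A1$, so it is all of $F^2_d$, because $A$ is outer. In particular $\Theta f=1$ for some $f\in F^2_d$ with $\|f\|=1$. But then $f=q$, and $\rho=q(0)\leq1$. Thus $e=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Define $K:\cN\to\cH$ by $K(F,G)=PF$. The orthogonal projection onto $\cN$ is $I-CC^*$, so by (\ref{eq:lift})
\begin{equation}\label{eq:Kstar}
K^*h=(I-CC^*)(h,0)=(h-BM_b^*h,\,-AM_b^*h),\qquad h\in\cH.
\end{equation}
Hence $KK^*=I-M_bM_b^*$, and $K$ is a coisometry of $\cN$ onto $\cH(b)$ by Proposition~\ref{prop:dBR}(i).

Let $H$ be the formal series $BA^{-1}$. For each word $w$, put
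\[
\eta_w=\Big(z^w,\ -\sum_{vv'=w}\overline{H_v}\,z^{v'}\Big).
\]
This is a pair of free polynomials, and for all $F,G\in F^2_d$
\begin{equation}\label{eq:eta}
\ip{(F,G)}{\eta_w}=(F-HG)_w.
\end{equation}
The right side vanishes on the range of $C$, so $\eta_w\in\cN$. Consequently $u^w=K\eta_w$ lies in $\cH(b)$, and $\cH(b)$ contains the polynomials.

Suppose $f\in\cH(b)$ is orthogonal in $\cH(b)$ to every $u^w$. Write $f=K(F,G)$ with $(F,G)\in\cN\ominus\ker K$. Then $\ip{(F,G)}{\eta_w}=\ip{f}{u^w}_b=0$ for all $w$, so $F=HG$ by (\ref{eq:eta}). In other words, the formal series $g=A^{-1}G$ satisfies $Cg=(F,G)\in\cN$. Moreover $(F,G)$ is a limit of vectors $K^*h_n$ with $h_n\in\cH$. By (\ref{eq:Kstar}), $g$ is the coefficientwise limit of the symmetric series $-M_b^*h_n$, so $g$ is symmetric. Lemma~\ref{lem:smirnov} gives $g=0$, and therefore $f=0$.
\end{proof}

{\em Remark:} The first paragraph of the proof extends Sarason's formula for the norm. If $b$ is not quasi-extreme, then $f\in\cH(b)$ if and only if $f=PF$ for some $F,G\in F^2_d$ with $B^*F+A^*G=0$, and $\|f\|_b^2$ is the minimum of $\|F\|^2+\|G\|^2$ over all such pairs.

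\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (i) implies (iii) by Lemma~\ref{lem:a0} and Propositions~\ref{prop:extremal} and \ref{prop:pyth}, and these results also give the last assertion of the theorem. If (iii) holds, then $a=\lambda(A)$ satisfies (\ref{eq:ineq}) and $a(0)=A(0)\neq0$, so (ii) holds. If (ii) holds, then by (\ref{eq:completion}) some completion has $A\neq0$. Proposition~\ref{prop:extremal}(i) then gives $a_0>0$, which is (i).

Proposition~\ref{prop:dense} shows that (i) implies (iv). Assume finally that (iv) holds. We must show that $b\in\cH(b)$, and may suppose $b\neq0$. Take any free lifting $B$ of $b$, and a word $w$ of minimal length with $B_w\neq0$. Then $B^*z^w=\overline{B_w}\,1$, so
\[
P(I-BB^*)z^w=u^w-\overline{B_w}\,b.
\]
The left side is in $\cH(b)$, by Proposition~\ref{prop:dBR}(i) applied to $P(I-BB^*)^{1/2}:F^2_d\to\cH$. Since $u^w\in\cH(b)$, it follows that $b\in\cH(b)$.
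\end{proof}

\section{The free case}\label{sec:free}

In this section $d\geq2$, and we prove the two parts of Theorem~\ref{thm:free}. Part (a) rests on the following answer to Popescu's question. (In \cite{JM-sub} the roles of left and right are exchanged; the two conventions are unitarily equivalent under reversal of words.)

\begin{prop}\label{prop:toeplitz}
Let $D_0=I-L_1$. There is a Toeplitz operator $\Delta$ with
\[
\tfrac1{26}D_0^*D_0\leq\Delta\leq\tfrac12I,
\]
and a sequence $h_n\in F^2_d$ tending to $0$ coefficientwise, such that $\Delta^{1/2}h_n$ converges in norm to a nonzero vector. Consequently $\Delta\neq A^*A$ for every $A\in\cL_d$.
\end{prop}

The construction uses a feature of $\cL_d$ which has no counterpart in $H^\infty$: a nonzero multiplier can be arbitrarily small on the range of an isometric multiplier. Let $\mathcal J=\{FD_0:F\in\cL_d\}$, a left ideal of $\cL_d$.

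\begin{lem}\label{lem:isometry}
Given $D\in\mathcal J$ and $\varepsilon>0$, there are an isometry $V\in\cL_d$ and an element $\Psi\in\mathcal J$ with $\|\Psi\|_\infty\leq2$ such that each of $D_0V$, $DV$ and $(I-\Psi)V$ has operator norm at most $\varepsilon$.
\end{lem}
\begin{proof}
The isometries $L_1^mL_2$, $m\geq0$, have orthogonal ranges. So for a polynomial $s$ in one variable, $s(L_1)L_2$ is $\|s\|_{H^2}$ times an isometry. Let $s_N(\zeta)=N^{-1/2}\sum_{m=0}^{N-1}\zeta^m$ and $V=s_N(L_1)L_2$. Then $V$ is an isometry and $\|D_0V\|_\infty=\sqrt{2/N}$. As $D\in\mathcal J$, the first two estimates hold for large $N$; fix such an $N$. The polynomial $\psi=1-M^{-1/2}s_M$ vanishes at $1$, so $\Psi=\psi(L_1)$ lies in $\mathcal J$. We have $\|\Psi\|_\infty\leq2$ and
\[
\|(I-\Psi)V\|_\infty=M^{-1/2}\|s_Ms_N\|_{H^2}\leq\sqrt{N/M},
\]
which is at most $\varepsilon$ for large $M$.
\end{proof}

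\begin{proof}[Proof of Proposition~\ref{prop:toeplitz}]
Let $\delta_0=1/10$ and $\delta_{n+1}=\delta_n^3$, so that $\sum_{k\geq n}\delta_k\leq2\delta_n$. Starting from $D_0$, we define $D_n\in\mathcal J$ recursively. Given $D_n$, apply Lemma~\ref{lem:isometry} with $D=D_n$ and $\varepsilon=\delta_n^2$ to obtain $V_n$ and $\Psi_n$, and put
\[
D_{n+1}=V_nD_n+\delta_n\Psi_n.
\]
Since $V_n$ is an isometry, $\big|\|D_{n+1}g\|-\|D_ng\|\big|\leq2\delta_n\|g\|$ for all $g\in F^2_d$. It follows that $\|D_n\|_\infty\leq3$, and that $D_n^*D_n$ converges in norm to a Toeplitz operator $T$ with $0\leq T\leq9I$ and
\begin{equation}\label{eq:tail}
\big|\|T^{1/2}g\|-\|D_ng\|\big|\leq4\delta_n\|g\|,\qquad n\geq0,\ g\in F^2_d.
\end{equation}
In particular $\|T^{1/2}1\|\geq\sqrt2-4\delta_0>0$.

Set $h_n=\delta_n^{-1}V_nD_n1$. Then
\[
\|h_n\|\leq3\delta_n^{-1},\qquad\|D_0h_n\|\leq3\delta_n,\qquad\|D_nh_n\|\leq3\delta_n.
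\]
The second estimate shows that $h_n=(1-z_1)^{-1}D_0h_n$ tends to $0$ coefficientwise. On the other hand,
\[
D_{n+1}(1-h_n)=(I-\Psi_n)V_nD_n1+\delta_n\Psi_n1-V_nD_nh_n
\]
has norm at most $3\delta_n^2+2\delta_n+3\delta_n\leq6\delta_n$. By (\ref{eq:tail}),
\[
\|T^{1/2}(1-h_n)\|\leq6\delta_n+4\delta_n^3(1+3\delta_n^{-1})\to0.
\]
Thus $(D_0h_n,T^{1/2}h_n)$ converges to the nonzero vector $(0,T^{1/2}1)$.

Let $\Delta=\frac1{26}(D_0^*D_0+T)$. This Toeplitz operator has the stated bounds, and by the preceding paragraph $\Delta^{1/2}h_n$ is a Cauchy sequence with nonzero limit. If $\Delta=A^*A$ with $A\in\cL_d$, then $Ah_n$ also converges in norm to a nonzero vector. That is impossible, since $Ah_n\to0$ coefficientwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}\textup{(a)}]
By a theorem of Popescu (see \cite{Pop-ent}, or \cite[Section 1]{JM-sub}), a positive Toeplitz operator which is bounded below has the form $B^*B$ with $B\in\cL_d$. Choose $B$ with $B^*B=I-\Delta$. By Proposition~\ref{prop:toeplitz}, $B$ is not column-extreme and no $A\in\cL_d$ satisfies $A^*A+B^*B=I$.

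For $h\in F^2_d$, the squared norm of $(I-BB^*)Bh$ in $\cH(B)$ is $\ip{(I-\Delta)\Delta h}{h}$, which lies between $\frac12\|\Delta^{1/2}h\|^2$ and $\|\Delta^{1/2}h\|^2$. Hence $(I-BB^*)Bh_n$ converges in $\cH(B)$ to some $f\neq0$. For every free polynomial $p\in\cH(B)$ we have $\ip{f}{p}_{\cH(B)}=\lim_n\ip{Bh_n}{p}=0$. So these polynomials are not dense.
\end{proof}

{\em Remark:} The choice of lifting in Theorem~\ref{thm:main}(iii) matters. Multiplying this $B$ on the left by the isometry $2^{-1/2}(z_1z_2-z_2z_1)$ leaves $B^*B$ unchanged, and produces a free lifting of $b=0$ which is not column-extreme and is not part of any isometric column $\col BA$.

For part (b) we obtain $B$ and $A$ from the graph of an unbounded multiplier, as is done in \cite{JM-sub}.

\begin{proof}[Proof of Theorem~\ref{thm:free}\textup{(b)}]
Fix an unbounded function $h\in H^2(\mathbb D)$, and for $k\geq0$ let
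\[
h_k(\zeta)=2^{-k}\zeta^{2^k}h\big(\zeta^{2^{k+1}}\big).
\]
Each $h_k$ is unbounded, and its Taylor coefficients are supported in the residue class of $2^k$ modulo $2^{k+1}$. These classes are pairwise disjoint. List all words, without repetition, as $w_0,w_1,\dots$, and set
\[
H=\sum_{k\geq0}z^{w_k}z_2\,h_k(z_1)\in F^2_d.
\]
The closure of $\{(Hp,p):p\text{ a free polynomial}\}$ is a nonzero cyclic invariant subspace for the $R_j$, so its wandering subspace is one-dimensional. By Popescu's Beurling theorem \cite{Pop-char}, it is the range of an isometric column $\col BA$ with $A,B\in\cL_d$. The range of $A$ contains $1$, so $B$ is not column-extreme.

To see that $B$ is an extreme point, let $E\in\cL_d$ satisfy $\|B\pm E\|_\infty\leq1$. Averaging the inequalities $(B\pm E)(B\pm E)^*\leq I$ gives $EE^*\leq I-BB^*$. Given a free polynomial $p$, choose $g\in F^2_d$ with $(Hp,p)=(Bg,Ag)$. Since $t-t^2\leq1-t$ for real $t$,
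\begin{equation}\label{eq:EH}
\|E^*(Hp)\|^2\leq\|Bg\|^2-\|B^*Bg\|^2\leq\|g\|^2-\|Bg\|^2=\|p\|^2.
\end{equation}
Now let $p$ and $r$ be polynomials in $z_1$ alone. The monomials $z^wz_2z_1^m$ are distinct for distinct pairs $(w,m)$, and therefore
\[
\ip{Hp}{Ez_2r}=\sum_k\overline{E_{w_k}}\,\ip{h_kp}{r}_{H^2}=\ip{\varphi p}{r}_{H^2},\qquad\text{where }\varphi=\sum_k\overline{E_{w_k}}\,h_k\in H^2(\mathbb D).
\]
By (\ref{eq:EH}) the left side is at most $\|p\|\|r\|$ in modulus, so $\varphi\in H^\infty$. The part of $\varphi$ supported in a single residue class is a finite linear combination of rotations of $\varphi$, so it too is bounded. Hence $\overline{E_{w_k}}\,h_k\in H^\infty$ for each $k$. This forces $E_{w_k}=0$ for all $k$, that is, $E=0$.
\end{proof}

\end{document}
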